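\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vre}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spa}{span}

\begin{document}
\title[Linear toral flows of arbitrary slope]{Bi-Lipschitz equivalence of separated nets arising from linear toral flows of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes, Kelly and Weiss proved that the visit times of a linear $\R^d$-action on a torus to a section are bi-Lipschitz equivalent (BL) to a lattice for almost every acting subspace, provided the boundary of the section has less than full Minkowski dimension. We show, in all dimensions, that no condition on the subspace is needed if the section is convex, semialgebraic or subanalytic. For general sections we determine exactly which subspaces satisfy the conclusion of their theorem. We also construct a section with $C^\infty$ boundary for which a residual set of subspaces gives nets that are not BL to a lattice.
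\end{abstract}
\maketitle

\section{Introduction}
A \emph{separated net} is a uniformly discrete and relatively dense subset of $\R^d$. Two nets are \emph{BL} if some bijection between them is bi-Lipschitz, and \emph{BD} if some bijection moves points a bounded distance; BD implies BL. For $d\ge2$ there are nets which are not BL to a lattice, by theorems of Burago--Kleiner \cite{BK1} and McMullen \cite{McM}.

We study nets defined by linear flows on $\T^k=\R^k/\Z^k$. Write $\R^k=V\oplus W$, with $\dim V=d\ge 1$ and $\dim W=n=k-d\ge1$. A \emph{section} is a bounded set $S\subset W$. (These are the linear sections of \cite{HKW}, or the windows of the cut-and-project construction.) For $x\in\R^k$ put
\[
Y_{S,x}=\{v\in V: x+v\in S+\Z^k\}.
\]
This set is uniformly discrete. It is a separated net if $S$ has nonempty interior and $V$ is \emph{totally irrational}, that is, has dense image in $\T^k$.

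Burago and Kleiner \cite{BK2} asked whether such nets are always BL to a lattice. Haynes, Kelly and Weiss \cite[Theorem 1.1]{HKW} proved that they are for almost every $V$, as long as the upper Minkowski dimension $\dim_M\partial S$ is less than $n$. Koivusalo and Lagac\'e \cite{KL} later found the limits of the discrepancy method used there. Two recent papers of Haynes treat the case $(d,k)=(2,3)$. In \cite{H1} he gives a counterexample; its plane may be taken Diophantine, and then $\dim_M\partial S=n$, so it lies outside the setting of \cite{HKW}. In \cite{H2} he shows that if $S$ is a finite union of intervals, then the net is BL to a lattice for every irrational plane.

Our first result removes the hypothesis on $V$ in every dimension and codimension.

\begin{thm}\label{thm:main}
Let $V\subset\R^k$ be any subspace. Let $S$ be a section obtained by finitely many unions, intersections and differences from convex sets and from sets definable in an o-minimal structure on the real field. Then for every $x$, if $Y_{S,x}$ is a separated net, it is BL to a lattice.
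\end{thm}

This covers all polytopes, all bounded semialgebraic sets, and all bounded domains with real analytic boundary. The second result gives the optimal form of \cite[Theorem 1.1]{HKW} for the class of sections considered there. We write $m_V$ for the orthogonal projection of $m$ to $V$.

\begin{thm}\label{thm:dioph}
For totally irrational $V$ the following are equivalent.
\begin{enumerate}
\item For every $x$, every $W$, and every section $S\subset W$ with nonempty interior and $\dim_M\partial S<n$, the net $Y_{S,x}$ is BL to a lattice.
\item Either $V$ contains $d-1$ linearly independent integer vectors, or for every $\vre>0$,
\begin{equation}\label{eq:D}
|m_V|\ge\exp(-|m|^{\vre})\quad\text{for all but finitely many }m\in\Z^k.
\end{equation}
\end{enumerate}
If \textup{(2)} fails, then a single compact section violates \textup{(1)} for all $x$.
\end{thm}

The sufficiency of \eqref{eq:D} is a discrepancy argument of the kind found in \cite{HKW,KL}; the new assertion is the converse. Our third result shows that in Theorem \ref{thm:main} one cannot replace `analytic' by `smooth', except when $d=1$ or $n=1$, where the question is trivial or the section is a finite union of intervals.

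\begin{thm}\label{thm:smooth}
Let $d\ge2$ and $n\ge2$. There are a subspace $W$, a section $S\subset W$ which is $C^\infty$-diffeomorphic to a closed ball, and a residual set of totally irrational $V$, such that $Y_{S,x}$ is not BL to a lattice for any $x$.
\end{thm}

As in \cite{BK2,McM}, we prove positive results by realizing a smoothed density of the net as the Jacobian of a bi-Lipschitz map. The criterion of \cite{BK2,ACG} pays for the fluctuations of the density once at every dyadic scale, and for very well approximable $V$ the total is infinite. The idea of crossing a long range of scales in one step appears in \cite{H2}, where it is carried out with continued fractions and planar shears. We use instead the fact that, over such a range, the density is close to a function whose jumps lie on Lipschitz graphs. We show that the cost of such a function is only logarithmic in the number of graphs.

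To state this precisely we need some notation. A \emph{$K$-wall} in a Euclidean space is the graph of a $K$-Lipschitz function $e^\perp\to\R e$, where $e$ is a unit vector. Fix $K$. For a bounded measurable function $g$ on $\R^d$ and $b>0$, let $[g]_b$ be the infimum of the numbers $N$ with the following property. For each ball $B$ of radius $b$ there are finitely many $K$-walls $Z_i$, with weights $\mu_i\ge0$ of sum at most $N$, such that
\begin{equation}\label{eq:semi}
\osc_C g\le\sum_{Z_i\cap C\ne\varnothing}\mu_i+N\,\frac{\diam C}{b}\qquad\text{for all balls }C\subset B .
\end{equation}
A \emph{scale} is a number $2^j$ with $j\in\Z_{\ge0}$. For a function $\rho$ and a scale $R$ we put
\[
\rho_R(v)=\int_{[0,1]^d}\rho(v+Rs)\,ds .
\]
Let $\cJ(\eta)$ be the set of Jacobians $J\Phi=\det D\Phi$ of maps $\Phi:\R^d\to\R^d$ with $\Lip(\Phi-\id)\le\eta$. For $\eta<1$ these maps are bi-Lipschitz homeomorphisms.

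\begin{thm}\label{thm:crit}
Let $\rho$ be bounded and measurable, with $\rho_R\to1$ uniformly. Suppose there are $K$ and $C_0\ge1$ such that for every large integer $l$ there is a set $\mathcal B_l$ of at most $C_0$ scales with the following property. Whenever $a<b$ are scales with no element of $\mathcal B_l$ strictly between them, there is a function $\sigma$ with
\begin{equation}\label{eq:approx}
\|\sigma-\rho_a\|_\infty\le2^{-l},\qquad [\sigma]_b\le2^{C_0l}.
\end{equation}
Then for every $\eta>0$ we have $\rho_R\in\cJ(\eta)$ for all large scales $R$.
\end{thm}

\subsection{Organization of the paper}
In \S\ref{sec:basics} we isolate the property of sections that we use, and relate nets to Jacobians. The logarithmic estimate is proved for the divergence equation in \S\ref{sec:div}, and Theorem \ref{thm:crit} is deduced in \S\ref{sec:jac}. In \S\ref{sec:ET} we verify its hypothesis for toral flows. Theorem \ref{thm:main} and one direction of Theorem \ref{thm:dioph} follow in \S\ref{sec:proofs}. The counterexamples are in \S\ref{sec:irreg}.

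\section{Basics}\label{sec:basics}
Every separated net in $\R$ is BL to $\Z$, so we assume $d\ge2$. We identify $V$ isometrically with $\R^d$. The indicator function of $E$ is $\chi_E$. For a cube $P$, we write $c_P$ for its center, $\ell(P)$ for its sidelength, and $tP$ for its concentric dilate.

\subsection{Tame sets}
A subset $\Sigma$ of a Euclidean space $E$ is \emph{tame} if for each $p$ there are $N,K$ such that, for every affine map $\alpha:\R^p\to E$, the boundary of $\alpha^{-1}(\Sigma)$ is covered by $N$ $K$-walls. Tameness is preserved by affine preimages and by finite unions, intersections and differences. By the next proposition, the sections in Theorem \ref{thm:main} are tame, and this is all we will use about them.

\begin{prop}
Convex sets and definable sets are tame.
\end{prop}
\begin{proof}
Affine preimages of convex sets are convex. Each boundary point of a convex set in $\R^p$ has an outer unit normal $\nu$ with $\pm\nu_i\ge p^{-1/2}$ for some index and sign. If $z,z'$ are two such points with the same index and sign, the two supporting inequalities show that $|z_i-z_i'|$ is at most $\sqrt p$ times the length of the projection of $z-z'$ to $e_i^\perp$. By McShane's extension theorem, the boundary is covered by $2p$ walls with $K=\sqrt p$.

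If $\Sigma$ is definable, the sets $\partial\alpha^{-1}(\Sigma)$ form a definable family of sets with empty interior, with parameter $\alpha$. We use the L-regular cell decomposition with parameters \cite[\S1]{KP}: the members of a definable family in $\R^p$ are unions of boundedly many sets, each of which is, in suitable orthogonal coordinates, an L-regular cell with a uniform constant. Such a cell is built up by taking graphs of uniformly Lipschitz functions and bands between such graphs. If it has empty interior, one of the steps is a graph, so the cell lies in a $K$-wall with uniform $K$.
\end{proof}

\subsection{The density of a net}\label{sub:density}
Order $\Z^k$ lexicographically, and remove from $S$ its translates by the positive elements of $W\cap\Z^k$; only finitely many of them meet $S$. This does not change $Y_{S,x}$, and it preserves tameness and the condition $\dim_M\partial S<n$. So we may assume that $S$ injects into $\T^k$.

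Let $p_V,p_W$ be the projections given by $\R^k=V\oplus W$, and let $\varphi$ be a smooth compactly supported probability density on $V$. Define a function on $\T^k$ by
\[
F(z)=\sum_{\gamma\in\Z^k}\varphi(p_V(z+\gamma))\,\chi_S(p_W(z+\gamma)).
\]
Then $F(x+v)=\sum_{y\in Y_{S,x}}\varphi(v-y)$ for $v\in V$. Also $F$ has the form
\begin{equation}\label{eq:form}
z\mapsto\sum_{\gamma\in\Z^k}\psi(z+\gamma)\chi_\Sigma(z+\gamma),
\end{equation}
with $\psi\ge0$ Lipschitz and compactly supported, and $\Sigma=S+V$. We call a function on $\T^k$ \emph{tame} if it is a finite sum of functions \eqref{eq:form} with tame sets $\Sigma$.

The following is a standard argument from \cite{BK2,McM}.

\begin{prop}\label{prop:hall}
Let $Y$ be a separated net, $\lambda>0$, and $\rho=\lambda^{-1}\sum_{y\in Y}\varphi(\cdot-y)$. If $\rho_R\in\cJ(1/2)$ for some $R$, then $Y$ is BL to a lattice.
\end{prop}
\begin{proof}
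Let $J\Phi=\rho_R$, and tile $\R^d$ by a lattice of cubes $Q$ of volume $1/\lambda$. The matrix with entries $\int_{\Phi^{-1}(Q)}\varphi_R(v-y)\,dv$ is doubly stochastic, and an entry vanishes unless $\Phi(y)$ is within a bounded distance of $Q$. Hall's marriage theorem matches the points $y$ to the cubes $Q$ along nonzero entries. Hence $\Phi(Y)$ is BD to a lattice.
\end{proof}

\subsection{The seminorms $[\,\cdot\,]_b$}
The following are immediate from the definition. The quantity $[g]_b$ is a translation invariant seminorm, it is nondecreasing in $b$, and it is at most $b\Lip(g)$. Moreover
\[
[gh]_b\le\|g\|_\infty[h]_b+\|h\|_\infty[g]_b,\qquad [1/g]_b\le4[g]_b\ \text{ if } g\ge1/2 .
\]
For scales $a\le b$, let $\Theta_{a,b}\,g$ be the average of the functions $g(\cdot+t)$ over $t\in\{0,a,2a,\dots,b-a\}^d$. This operator increases neither the sup-norm nor the seminorms, and
\begin{equation}\label{eq:theta}
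\Theta_{b,c}\Theta_{a,b}=\Theta_{a,c},\qquad\Theta_{a,b}\rho_a=\rho_b,\qquad[\rho_a]_b=O(\|\rho\|_\infty\, b/a).
\end{equation}

\section{Lipschitz vector fields with prescribed divergence}\label{sec:div}
In this section implied constants depend only on $d$ and $K$. We put $A=8d$.

\begin{prop}\label{prop:div}
Let $G$ be a measurable function on a cube $P_0$ with $|G|\le\vre$. Let $Z_i$ be finitely many $K$-walls, with weights $\mu_i\ge0$ of sum at most $N$. Suppose that for every dyadic subcube $P$ of $P_0$,
\[
\osc_PG\le\tau(P):=\sum_{Z_i\cap AP\ne\varnothing}\mu_i+N\frac{\ell(P)}{\ell(P_0)} .
\]
Let $\bar G$ be the mean of $G$. Then there is a vector field $u$ on $\R^d$, supported in $4P_0$, with
\[
\dv u=(G-\bar G)\chi_{P_0},\qquad\Lip(u)=O\big(\vre\log(2+N/\vre)\big).
\]
\end{prop}

The proof moves mass away from a wall along cones, as in Bogovski\u\i's formula \cite{Bog} and its version for John domains \cite{ADM}. The logarithm comes from choosing the wall at random. We begin with three explicit fields.

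\smallskip
(a) \emph{If $h$ is Lipschitz, supported in a cube $P$, and has integral zero, then $h=\dv u$ with $u$ supported in $P$ and $\Lip u=O(\ell(P)\Lip h)$.} Indeed, take $P=[0,1]^d$ and a smooth probability density $\zeta$ supported in $(0,1)$. Put $h_i=\int h\,dy_1\cdots dy_i$, and
\[
u_i(y)=\prod_{j<i}\zeta(y_j)\int_{-\infty}^{y_i}\big(h_{i-1}(t,y_{i+1},\dots,y_d)-\zeta(t)h_i(y_{i+1},\dots,y_d)\big)\,dt .
\]

Now let $\kappa=\frac12(1+K^2)^{-1/2}$, and fix a smooth probability density $\beta$ supported in $B(0,\kappa)$. For a cube $Q$, a unit vector $e$ and $s>0$, put
\[
\beta_{Q,e,s}(y)=s^{-d}\beta\big((y-c_Q)/s-e\big).
\]

(b) \emph{There is a field $X_{Q,e}$, supported in $4Q$, with $\Lip X_{Q,e}=O(1)$ and $\dv X_{Q,e}=\chi_Q-|Q|\beta_{Q,e,\ell(Q)}$.} Indeed, if $Q=[-1,1]^d$, then $d^{-1}y\min(1,\|y\|_\infty^{-d})$ is Lipschitz with divergence $\chi_Q$. Multiply it by a smooth cutoff which equals $1$ on $2Q$ and is supported in $3Q$, and correct the divergence using (a).

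\smallskip
(c) Since $s\,\partial_s\beta_{Q,e,s}=-\dv((y-c_Q)\beta_{Q,e,s})$, for $r\ge\ell(Q)$ the field
\[
U_{Q,e,r}(y)=|Q|\,(y-c_Q)\int_{\ell(Q)}^r\beta_{Q,e,s}(y)\,\frac{ds}s
\]
has divergence $|Q|(\beta_{Q,e,\ell(Q)}-\beta_{Q,e,r})$. Each point $y$ of its support satisfies $|y-c_Q-se|\le\kappa s$ for some $s\in[\ell(Q),r]$, and then
\begin{equation}\label{eq:DU}
|DU_{Q,e,r}(y)|=O(|Q|s^{-d}).
\end{equation}

\begin{lem}\label{lem:wall}
Let $Z$ be a $K$-wall with direction $e$, and let $\mathcal Q$ be a family of disjoint cubes with $\ell(Q)\le r$ and $\dist(c_Q,Z)=O(\ell(Q))$. Choose $e_Q=\pm e$ so that the ray $c_Q+\R_{>0}e_Q$ misses $Z$. Then $\sum_{Q\in\mathcal Q}|DU_{Q,e_Q,r}|=O(1)$ everywhere.
\end{lem}
\begin{proof}
We have $\dist(c_Q+se_Q,Z)\ge2\kappa s$ for all $s>0$. Fix $y$ and put $D=\dist(y,Z)$. If $y$ is in the support of $U_{Q,e_Q,r}$, with $s$ as in (c), then $\kappa s\le D=O(s)$. Therefore $Q\subset B(y,O(D))$, and by \eqref{eq:DU} the term indexed by $Q$ is $O(|Q|D^{-d})$. The cubes are disjoint, so the sum is $O(1)$.
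\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Assume $\ell(P_0)=1$ and put $t_j=2^{1-j}N$. Let $\cP_j$ be the family of maximal dyadic subcubes $P$ with $\tau(P)\le t_j$. The function $\tau$ is monotone under inclusion, and walls are closed null sets. So $\cP_0=\{P_0\}$, each $\cP_j$ partitions $P_0$ up to a null set, and $\cP_{j+1}$ refines $\cP_j$.

\emph{The cubes $4P$, $P\in\cP_j$, have bounded overlap.} Suppose that $P,Q\in\cP_j$, that $4P$ meets $4Q$, and that $\ell(Q)\le\ell(P)/8$. The dyadic parent $\hat Q$ then satisfies $A\hat Q\subset AP$. So $\tau(\hat Q)\le\tau(P)\le t_j$, contrary to the maximality of $Q$. Thus cubes whose dilates meet have comparable sizes, and the claim follows from disjointness.

Let $G_j$ be obtained by averaging $G$ over each cube of $\cP_j$. Then $G_0=\bar G$, and $|G-G_j|\le t_j$ almost everywhere. Put $\vre_j=\min(2\vre,t_j)$, so that $\sum\vre_j=O(\vre\log(2+N/\vre))$. By bounded overlap, it suffices to find for each $P\in\cP_j\sm\cP_{j+1}$ a field supported in $4P$, with Lipschitz constant $O(\vre_j)$, whose divergence is
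\[
(G_{j+1}-G_j)\chi_P=\sum_{Q\in\cP_{j+1},\,Q\subset P}a_Q\chi_Q .
\]
Here $|a_Q|\le\vre_j$ and $\sum a_Q|Q|=0$.

To each such $Q$ we attach a random unit vector $e_Q$. For the at most $8^d$ cubes with $\ell(Q)\ge\ell(P)/8$, take any fixed vector. For the other cubes we have $\tau(\hat Q)>t_j/2$, while $N\ell(\hat Q)<N\ell(P)/4\le t_j/4$. So the walls meeting $A\hat Q$ have total weight greater than $t_j/4$. Choose one of them with probability proportional to its weight, and let $e_Q$ be the vector given by Lemma \ref{lem:wall}. The wall $Z_i$ is chosen with probability at most $4\mu_i/t_j$, and only if it meets $AP$. Since $\tau(P)\le t_j$,
\begin{equation}\label{eq:four}
\sum_{Z_i\cap AP\ne\varnothing}4\mu_i/t_j\le4 .
\end{equation}

Let $\mathbb E$ denote expectation, and put
\[
w=\sum_Qa_Q\,\mathbb E\big(X_{Q,e_Q}+U_{Q,e_Q,\ell(P)}\big).
\]
This field is supported in $4P$. The terms $X$ contribute $O(\vre_j)$ to $\Lip w$, by bounded overlap in $\cP_{j+1}$. So do the terms $U$ from the large cubes, by \eqref{eq:DU}. For the remaining terms $U$, we group them according to the wall chosen, apply Lemma \ref{lem:wall} to each wall, and sum using \eqref{eq:four}; the contribution is again $O(\vre_j)$. These bounds hold for all finite partial sums, and the series converges in $L^1$. So $\Lip w=O(\vre_j)$, and
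\[
\dv w=\sum_Qa_Q\chi_Q-\sum_Qa_Q|Q|\,\mathbb E\beta_{Q,e_Q,\ell(P)} .
\]
The last sum is supported in $4P$, has integral zero, and has Lipschitz constant $O(\vre_j/\ell(P))$. We remove it using (a).
\end{proof}

\section{Prescribing the Jacobian}\label{sec:jac}
Let $\eta_0=\frac12(1+K^2)^{-1/2}$, and suppose $\Lip(\Phi-\id)\le\eta_0$. If $z,z'$ lie on a $K$-wall with direction $e$, then the projection of $\Phi(z)-\Phi(z')$ to $e^\perp$ has length at least $\eta_0|z-z'|$. So $\Phi$ maps every $K$-wall into a $(2/\eta_0)$-wall.

For $\eta\le\eta_0$ the set $\cJ(\eta)$ is closed under uniform limits. To see this, normalize $\Phi(0)=0$, apply the Arzel\`a--Ascoli theorem, and pass to the limit in the identity $\int(g\circ\Phi)\,J\Phi=\int g$, for $g$ continuous with compact support.

The next proposition is a version of Moser's deformation argument \cite{Mos}, arranged so that we never differentiate the density.

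\begin{prop}\label{prop:move}
There is $C_1=C_1(d,K)$ with the following property. Let $\sigma\in\cJ(\eta)$ with $\|\sigma-1\|_\infty\le1/4$, let $\|h\|_\infty\le\vre\le1/8$, and suppose $[\sigma]_b,[h]_b\le N$, where $N\ge1$. Let $\Theta$ be an average of finitely many translations by vectors in $[0,b]^d$. If
\[
\eta':=\eta+C_1\vre\log(2+N/\vre)\le\eta_0,
\]
then $\sigma+h-\Theta h\in\cJ(\eta')$.
\end{prop}
\begin{proof}
Rescale so that $b=1$. Put $f=h-\Theta h$ and $\sigma_t=\sigma+tf$ for $0\le t\le 1$, so that $1/2\le\sigma_t\le3/2$. Let $(\zeta_p)_{p\in\Z^d}$ be a partition of unity by translates of a nonnegative compactly supported Lipschitz function, and put $f_p=\zeta_ph-\Theta(\zeta_ph)$. Then $f=\sum f_p$. Each $f_p$ has integral zero and is supported in $B(p,O(1))$, and we have $|f_p/\sigma_t|\le4\vre$ and $[f_p/\sigma_t]_1=O(N)$.

Suppose $\Lip(\Phi-\id)\le\eta_0$, and put $\delta=\|J\Phi/\sigma_t-1\|_\infty$. The function $G_p=(f_p/\sigma_t)\circ\Phi^{-1}$ is supported in a cube $P_p$ of fixed size centered at $\Phi(p)$. We claim that it satisfies the hypothesis of Proposition \ref{prop:div} there, with $O(N)$ in place of $N$. Cover $\Phi^{-1}(P_p)$ by $O(1)$ balls of radius $1/2$. Take the walls provided by \eqref{eq:semi} for the concentric unit balls, and apply $\Phi$ to them. If $\ell(P)\le1/(2\sqrt d)$, then $\Phi^{-1}(P)$ lies in the ball $C=B(\Phi^{-1}(c_P),\sqrt d\,\ell(P))$. This ball lies in one of the unit balls, and $\Phi(C)\subset AP$, so \eqref{eq:semi} gives the required bound. For larger $P$ the bound is trivial.

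Moreover
\[
\int G_p=\int f_p\,J\Phi/\sigma_t=\int f_p\,(J\Phi/\sigma_t-1)=O(\delta).
\]
The cubes $4P_p$ have bounded overlap. Summing the fields given by Proposition \ref{prop:div}, we obtain, for a suitable $C_1$, a field $u$ with
\begin{equation}\label{eq:field}
\Lip u\le\tfrac12(\eta'-\eta),\qquad\big\|(\dv u)\circ\Phi-f/\sigma_t\big\|_\infty=O(\delta).
\end{equation}

Fix a large integer $q$, and choose $\Phi_0$ with $J\Phi_0=\sigma$ and $\Lip(\Phi_0-\id)\le\eta$. For $0\le i<q$ put $\Phi_{i+1}=(\id+u_i/q)\circ\Phi_i$, where $u_i$ satisfies \eqref{eq:field} for $\Phi=\Phi_i$ and $t=i/q$. By induction, $\Lip(\Phi_i-\id)\le\eta+(i/q)(\eta'-\eta)$. Writing $\delta_i=\|J\Phi_i/\sigma_{i/q}-1\|_\infty$, we have almost everywhere
\[
\frac{J\Phi_{i+1}}{J\Phi_i}=1+\frac{f}{q\sigma_{i/q}}+O\Big(\frac{\delta_i}q+\frac1{q^2}\Big),\qquad
\frac{\sigma_{(i+1)/q}}{\sigma_{i/q}}=1+\frac f{q\sigma_{i/q}} .
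\]
Hence $\delta_{i+1}\le\delta_i+O(\delta_i/q+q^{-2})$. Since $\delta_0=0$, we get $\delta_q=O(1/q)$. Now let $q\to\infty$, and use that $\cJ(\eta')$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Assume $\eta\le\eta_0$. Let $l_0$ be large, let $R_0$ be any scale with $\|\rho_{R_0}-1\|_\infty\le2^{-l_0}$, and let $T>R_0$ be a scale. We will show that $1+\rho_{R_0}-\rho_T\in\cJ(\eta)$. Letting $T\to\infty$ then proves the theorem. Constants below may depend on $\|\rho\|_\infty$ and $C_0$, but not on $l_0,R_0,T$.

For $l\ge l_0$, the \emph{intervals of level $l$} are the $O(l)$ intervals into which $[R_0,T]$ is cut by the sets $\mathcal B_{l'}$ with $l_0<l'\le l$. Intervals of different levels are regarded as distinct. To each interval $J=[a,b]$ of level $l$ attach a function $\sigma_J$ satisfying \eqref{eq:approx}. At level $l_0$ we take $\sigma_J=1$. We stop at a level $l_1>l_0$ so large that, by \eqref{eq:theta}, we may take $\sigma_J=\rho_a$ for all intervals of that level.

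If $J=[a,b]$ has level $l>l_0$ and lies in the interval $I=[a',b']$ of level $l-1$, put
\[
h_J=\sigma_J-\Theta_{a',a}\sigma_I,\qquad f_J=h_J-\Theta_{a,b}h_J .
\]
Since $\Theta_{a',a}\rho_{a'}=\rho_a$, we have
\begin{equation}\label{eq:hJ}
\|h_J\|_\infty\le2^{2-l},\qquad[h_J]_b\le2^{C_0l+1}.
\end{equation}
Starting from the constant function $1$, we add the functions $f_J$ one at a time. We do so in decreasing order of the right endpoint of $J$, breaking ties by increasing level.

To compute the partial sums, let $R\in[R_0,T)$ be a scale. Let $J=[a,b]$ be the interval of level $l$ with $a\le R<b$, and put $\Delta_l(R)=(\Theta_{a,R}-\Theta_{a,2R})\sigma_J$. Then $\Delta_{l_0}(R)=0$ and $\Delta_{l_1}(R)=\rho_R-\rho_{2R}$. For $l>l_0$,
\[
\Delta_l(R)-\Delta_{l-1}(R)=(\Theta_{a,R}-\Theta_{a,2R})h_J ,
\]
and the sum of these terms over $a\le R<b$ is $f_J$. In particular $\sum_Jf_J=\rho_{R_0}-\rho_T$.

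Now fix $J=[a,b]$, of level $l$. The terms with $R\ge b$ have all been added before $f_J$. A term with $R<b$ has been added before $f_J$ exactly when it belongs to an interval of lower level containing $J$. So the function to which $f_J$ is added is
\[
\sigma=1+\rho_b-\rho_T+\sum_{I=[a',b']}(h_I-\Theta_{a',b}h_I),
\]
where $I$ runs over the intervals containing $J$ of levels $l_0+1,\dots,l-1$. By \eqref{eq:theta} and \eqref{eq:hJ}, $[\sigma]_b=O(l\,2^{C_0l})$. Also
\[
\|\sigma-1\|_\infty\le\sum_I\|f_I\|_\infty=O\Big(\sum_{l>l_0}l\,2^{-l}\Big)\le\frac14 ,
\]
where now $I$ runs over all the intervals.

By Proposition \ref{prop:move}, adding $f_J$ increases the parameter of $\cJ(\cdot)$ by $O(l\,2^{-l})$. The total increase is $O(\sum_{l>l_0}l^22^{-l})$, which is less than $\eta$ if $l_0$ is large.
\end{proof}

\section{An Erd\H os--Tur\'an type inequality on subtori}\label{sec:ET}
Let $\Lambda\subset\R^k$ be a rational subspace, and let $H=\Lambda^\perp/(\Lambda^\perp\cap\Z^k)$, with its flat metric and Haar probability measure. The characters of $H$ are indexed by the orthogonal projections to $\Lambda^\perp$ of the vectors $m\in\Z^k$.

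Let $M$ be large. For a bounded measurable function $G$ on $\R^d\times H$, let $G^-\le G\le G^+$ be its largest $\sqrt M$-Lipschitz minorant and its smallest $\sqrt M$-Lipschitz majorant. Put
\[
\omega(G)=\int_{[0,1]^d\times H}(G^+-G^-).
\]
Note that $G^+=G^-$ at a point if $G$ is $\sqrt M$-Lipschitz on the ball of radius $2\|G\|_\infty/\sqrt M$ about that point.

\begin{lem}\label{lem:ET}
Let $\xi:\R^d\to\Lambda^\perp$ be linear. Suppose that every nontrivial character of $H$ of norm at most $M$ comes from some $m\in\Z^k$ with $|m|=O(M)$ and $|\xi^*m|\ge M^{k+1}/2$. Then for all $z\in H$,
\[
\Big|\int_{[0,1]^d}G(s,z+\xi s)\,ds-\int_{[0,1]^d\times H}G\,\Big|\le\omega(G)+O(M^{-1/2}).
\]
The implied constant depends on $\|G\|_\infty$ and $k$, but not on $\Lambda$.
\end{lem}
\begin{proof}
It suffices to prove the estimate for $G^\pm$ without the term $\omega$. Fix a Schwartz function on $\Lambda^\perp$ of integral one, with Fourier transform supported in the unit ball. Convolve $G^\pm$, in the second variable, with this function rescaled to width $1/M$. This changes $G^\pm$ by $O(M^{-1/2})$ and leaves its integral unchanged. The result is a combination of $O(M^k)$ characters, whose coefficients are bounded and $O(\sqrt M)$-Lipschitz in $s$. Integrating by parts in $s$, each nontrivial character contributes $O(\sqrt M/M^{k+1})$.
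\end{proof}

In the next two propositions $V$ is totally irrational and $\rho(v)=F(x+v)$. Constants may depend on $F$.

\begin{prop}\label{prop:disc}
Suppose $F$ is tame, or is the function of \S\ref{sub:density} for a section with $\dim_M\partial S<n$. There is $c>0$ such that $\|\rho_R-\int F\|_\infty=O(M^{-c})$ whenever $|m_V|\ge M^{k+1}/R$ for all $m\in\Z^k$ with $0<|m|\le M$. In particular $\rho_R\to\int F$ uniformly.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:ET} with $\Lambda=0$, $G(s,h)=F(h)$ and $\xi s=Rs$. We have $G^+=G^-$ outside an $O(M^{-1/2})$-neighborhood of a subset of $\T^k$ of Minkowski dimension less than $k$. So $\omega(G)=O(M^{-c})$. The last assertion holds because $m_V\ne0$ for $m\ne0$.
\end{proof}

\begin{prop}\label{prop:structure}
Let $F$ be tame. There is $K$ such that for every large $M$ there is a set $\mathcal B$ of at most $k(k+2)$ scales with the following property. Whenever $a<b$ are scales with no element of $\mathcal B$ strictly between them, there is $\sigma$ with
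\[
\|\sigma-\rho_a\|_\infty=O(M^{-1/2}),\qquad[\sigma]_b=O(M^{2k(k+1)}).
\]
\end{prop}
\begin{proof}
For $0\le i\le k+1$ put $M_i=(k+1)^iM$ and
\[
\Lambda_i(R)=\spa_\R\{m\in\Z^k:|m|\le M_i,\ |m_V|\le M^{k+1}/R\}.
\]
These subspaces increase with $i$ and decrease with $R$. Let $\mathcal B$ be the set of scales $R$ with $\Lambda_i(R)\ne\Lambda_i(R/2)$ for some $i$. It has at most $k(k+2)$ elements.

If $b/a\le M^{2k+2}$ we take $\sigma=\rho_a$ and use \eqref{eq:theta}. So assume $b/a>M^{2k+2}$. By the pigeonhole principle there is $i\le k$ with $\Lambda_i(a)=\Lambda_{i+1}(a)$. Call this subspace $\Lambda$, and let $L:V\to\Lambda$ be the orthogonal projection.

Since $\Lambda=\Lambda_i(b/2)$, it has a basis of integer vectors $m_j$ with $|m_j|\le M_i$ and $|(m_j)_V|\le2M^{k+1}/b$. The Gram determinant of this basis is at least $1$, so the dual basis vectors have length $O(M^{k-1})$. As $m_j\cdot Lv=m_j\cdot v$, it follows that
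\begin{equation}\label{eq:L}
\|L\|=O(M^{2k}/b),\qquad\text{and hence}\qquad a\|L\|=O(M^{-2}).
\end{equation}
For $v\in V$ put $G_v(s,h)=F(x+Lv+aLs+h)$, and let $\xi s=a(s-Ls)\in\Lambda^\perp$. Then
\[
\rho_a(v)=\int_{[0,1]^d}G_v\big(s,(v-Lv)+\xi s\big)\,ds .
\]

We check the hypothesis of Lemma \ref{lem:ET}. A nontrivial character of norm at most $M$ comes from some $m\in\Z^k\sm\Lambda$. Subtracting an integer combination of the $m_j$, we may assume $|m|\le M+kM_i\le M_{i+1}$. Since $m\notin\Lambda_{i+1}(a)$, we have $a|m_V|>M^{k+1}$. By \eqref{eq:L}, $|\xi^*m|\ge a|m_V|-a\|L\||m|\ge M^{k+1}/2$.

Next we bound $\omega(G_v)$. On any ball of bounded radius in $\R^d\times\Lambda^\perp$, the lift of $G_v$ is a sum of $O(1)$ terms. Each term is an $O(1)$-Lipschitz function times the indicator of an affine preimage of one of finitely many fixed tame sets. So on this ball $G_v^+=G_v^-$ outside the $O(M^{-1/2})$-neighborhood of $O(1)$ walls with bounded constant. Hence the integral of $G_v^+-G_v^-$ over $[0,1]^d\times B$ is $O(M^{-1/2})$, for every unit ball $B\subset\Lambda^\perp$. Averaging over the center of $B$ gives $\omega(G_v)=O(M^{-1/2})$, uniformly in $v$ and $\Lambda$. Therefore $\rho_a(v)=\int G_v+O(M^{-1/2})$.

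Partition $[0,1]^d\times H$ into finitely many sets of diameter at most $1/M$, and move the mass of each to one of its points. This gives a finitely supported probability measure $\nu$, independent of $v$. Put $\sigma(v)=\int G_v\,d\nu$. Comparing with $G_v^\pm$ gives $|\sigma(v)-\int G_v|\le\omega(G_v)+M^{-1/2}$, which proves the first estimate.

Finally, $\sigma$ is a convex combination of functions $v\mapsto F(z+Lv)$. On a ball of radius $b$, such a function involves $O((1+b\|L\|)^k)$ terms of \eqref{eq:form}. By tameness, for a suitable fixed $K$, each term has seminorm $[\,\cdot\,]_b$ of size $O(1+b\|L\|)$. The second estimate now follows from \eqref{eq:L}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and of (2)$\Rightarrow$(1) in Theorem \ref{thm:dioph}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be as in \S\ref{sub:density}; it is tame. Let $U$ be the smallest rational subspace containing $V$. The function $z\mapsto F(x+z)$ on the torus $U/(U\cap\Z^k)$ is again tame. Indeed, only finitely many cosets of $U\cap\Z^k$ contribute to \eqref{eq:form}, and affine preimages of tame sets are tame. After a linear change of coordinates, we may therefore assume that $V$ is totally irrational, that $F$ is a tame function, and that $F(x+v)=\sum_{y\in Y_{S,x}}\varphi(v-y)$.

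Since $Y_{S,x}$ is relatively dense, Proposition \ref{prop:disc} shows that $\lambda=\int F$ is positive. Put $\rho(v)=\lambda^{-1}F(x+v)$. Then $\rho_R\to1$ uniformly. Proposition \ref{prop:structure}, with $M$ a large constant multiple of $4^l$, gives the remaining hypothesis of Theorem \ref{thm:crit}. So $\rho_R\in\cJ(1/2)$ for large $R$, and Proposition \ref{prop:hall} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dioph}, \textup{(2)}$\Rightarrow$\textup{(1)}]
Suppose first that $V$ contains $d-1$ independent integer vectors. After a linear change of coordinates, $Y_{S,x}$ is invariant under $\{0\}\times\Z^{d-1}$. List its points in $\R\times[0,1)^{d-1}$ as $(y_j)_{j\in\Z}$, in nondecreasing order of first coordinate. Then $y_j+(0,p)\mapsto(j,p)$ is a bijective quasi-isometry onto $\Z^d$. Both sets are uniformly discrete, so this map is bi-Lipschitz.

Now suppose \eqref{eq:D} holds for every $\vre$, and normalize $\rho$ as above. For large $R$, Proposition \ref{prop:disc} applies with $M=(\log R)^{2/c}$, by \eqref{eq:D} with $\vre=c/4$. So $\|\rho_R-1\|_\infty=O((\log R)^{-2})$. Starting from $1$, add the functions $\rho_R-\rho_{2R}$ for $R=T/2,T/4,\dots,R_0$ in turn. At each step use Proposition \ref{prop:move} with $h=\rho_R-1$, $b=R$, $\Theta=\Theta_{R,2R}$ and $N=O(1)$. The costs $O((\log R)^{-2}\log\log R)$ are summable over scales. Letting $T\to\infty$ gives $\rho_{R_0}\in\cJ(1/2)$ for large $R_0$, and we apply Proposition \ref{prop:hall}.
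\end{proof}

\section{Irregularities of distribution}\label{sec:irreg}
\subsection{A finite obstruction}
The next lemma is the stretched pair argument of Burago and Kleiner \cite{BK1}. Finite or quantitative versions appear in \cite{CN,DK,H1}. We need a pattern which depends on only two coordinates, and the logarithm of whose size is polynomial in $1/\theta$, so we include a proof.

\begin{lem}\label{lem:pattern}
There is $C_2=C_2(d)$ with the following property. Let $L\ge1$ and $0<\theta<1$, and let $P\ge C_2(L^2/\theta)^{d+2}$ be a multiple of $10$. There is a set $E\subset\Z^d$, defined by a condition on the first two coordinates, such that the following holds. Suppose $Y\subset\Z^d$, $r$ is a positive integer, $\lambda\ge2\theta$, and
\begin{equation}\label{eq:pattern}
\Big|r^{-d}\,\#\big(Y\cap r(m+[0,1)^d)\big)-\lambda+\theta\chi_E(m)\Big|\le\frac\theta{10}
\end{equation}
for all $m\in\Z^d$ with $\|m\|_\infty\le P^P$. Then there is no $L$-bi-Lipschitz bijection $Y\to\Z^d$.
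\end{lem}
\begin{proof}
Put $J=P/10$. For $0\le j\le J$ put $t_j=P^{2(J-j)+1}$ and $s_j=Pt_j$, and let $\Sigma_j$ be the set of points whose second coordinate lies in $s_j\Z+[0,t_j)$. Let $E$ consist of those $m\in\Z^d\cap\bigcup\Sigma_j$ for which $\lfloor m_1/t_j\rfloor$ is odd, where $j$ is the largest index with $m\in\Sigma_j$. The sets $\Sigma_{j'}$ with $j'>j$ together cover at most $J/P=1/10$ of any cube of the grid $t_j\Z^d$.

From now on multiply all $t_j$, $s_j$ and $\Sigma_j$ by $r$. Consider two cubes of the grid $t_j\Z^d$ which lie in $\Sigma_j$, are adjacent in the direction $e_1$, and are in the region covered by \eqref{eq:pattern}. The numbers of points of $Y$ in them differ by at least $\frac35\theta t_j^d$.

Suppose $f:Y\to\Z^d$ is an $L$-bi-Lipschitz bijection, and extend it to an $L$-Lipschitz map of $\R^d$ by Kirszbraun's theorem. A \emph{$j$-edge} is a segment $[z,z+s_je_1]$ with $z\in s_j\Z^d$. Its \emph{stretch} is $|w|$, where $w=(f(z+s_je_1)-f(z))/s_j$.

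We claim that for $j<J$, the box $z+[0,s_j]\times[0,t_j]^{d-1}$ contains a $(j+1)$-edge of stretch greater than $|w|+10L/P$, provided the box lies in $[0,2s_0]^d$. Starting from $z=0$, all the boxes obtained successively do lie in this cube, which is covered by \eqref{eq:pattern}. After $J$ steps we reach a stretch greater than $L$, which is absurd.

Suppose the claim fails. Put $t=t_j$ and
\[
Q_i=z+ite_1+[0,t)^d,\qquad D(y)=\big(f(y+te_1)-f(y)\big)/t .
\]
Let $y\in Q_i$ with $0\le i\le P-2$. Rounding $y$ down to the grid $s_{j+1}\Z^d$, whose mesh is $t/P$, shows that $|D(y)|\le|w|+O(L/P)$. For $y\in Q_0$, the average of $D(y+ite_1)$ over $0\le i\le P-2$ telescopes to $w+O(L/P)$. Expanding the square, the average of $|D(y+ite_1)-w|^2$ is $O(L^2/P)$. Hence there is $i\le P-2$ for which the mean of $|D-w|^2$ over $Q_i$ is $O(L^2/P)$. Since $D$ is $(2L/t)$-Lipschitz, it follows that
\[
\sup_{Q_i}|D-w|=O(LP^{-1/(d+2)}).
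\]

Choose $w_0\in\Z^d$ nearest to $tw$, and put $\vre=L^2P^{-1/(d+2)}$. By \eqref{eq:pattern}, every point of $Q_i\cup Q_{i+1}$ is within $r\sqrt d\le t\sqrt d/P$ of $Y$. So for $y\in Y\cap Q_i$, the integer point $f(y)+w_0$ is within $O(\vre t/L)$ of $f(Y\cap Q_{i+1})$. Its preimage in $Y$ is therefore within $O(\vre t)$ of $Q_{i+1}$. This assignment is injective and $Y\subset\Z^d$, so
\[
\#(Y\cap Q_i)\le\#(Y\cap Q_{i+1})+O(\vre t^d).
\]
The same argument with $-w_0$ gives the reverse inequality. Thus $\theta=O(\vre)$, which is false if $C_2$ is large.
\end{proof}

From now on $W=\{0\}\times\R^n$ and $V=\{(t,\alpha t):t\in\R^d\}$, for an $n\times d$ matrix $\alpha$, and sections are regarded as subsets of $\T^n$. Up to affine maps, the nets $Y_{S,x}$ are then the sets
\[
Y(\alpha,x)=\{t\in\Z^d:x+\alpha t\in S\},\qquad x\in\T^n .
\]
The subspace $V$ is totally irrational exactly when $\alpha\Z^d$ is dense in $\T^n$. This gives the following observation.

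\smallskip
$(*)$ \emph{Suppose $x_0+\alpha t\notin\partial S$ for all $t$ in a finite set $\Omega\subset\Z^d$. If $\alpha'$ is totally irrational and close enough to $\alpha$, then for every $x$ some translate of $Y(\alpha',x)$ agrees with $Y(\alpha,x_0)$ on $\Omega$.}
\smallskip

In both constructions below, as in \cite{H1}, the obstructions for $L=1,2,\dots$ are written into small parts of the section which shrink to a point.

\subsection{Proof of Theorem \ref{thm:dioph}, (1)$\Rightarrow$(2)}
Suppose (2) fails. Then $V\cap\Z^k$ has rank $d-d'$ with $d'\ge2$. Changing coordinates by an element of $\mathrm{GL}_k(\Z)$, we may assume that this group is generated by $e_{d'+1},\dots,e_d$ and that $V$ is a graph as above. Then, for $t\in\Z^d$, the point $\alpha t\in\T^n$ determines $t_1$ and $t_2$. Put
\[
\mathcal H(R)=\min\{\|q\|_\infty:q\in\Z^n\sm\{0\},\ \dist(\alpha^{T}q,\Z^d)\le1/R\}.
\]
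This function is nondecreasing and tends to infinity. Since \eqref{eq:D} fails for some $\vre$, there is $B\ge1$ such that $\mathcal H(R)\le(\log R)^B$ for arbitrarily large $R$.

\emph{Step 1: choice of scales.} Let $\gamma=2d+1$. We claim that there are arbitrarily large $R$ for which
\begin{equation}\label{eq:Q}
Q:=\mathcal H(R^\gamma)\le(\log R)^{3B},\qquad\mathcal H(R^{1/4})\ge Q^{1/2}.
\end{equation}
Take a large $R_0$ with $\mathcal H(R_0)\le(\log R_0)^B$, and put $R_{j+1}=R_j^{1/(4\gamma)}$. Let $j$ be the first index with $\mathcal H(R_{j+1})\ge\mathcal H(R_j)^{1/2}$. Up to this index, $\log\mathcal H(R_i)\le2^{-i}B\log\log R_0$. For $i\le j_0:=\lceil\log_2(B\log\log R_0)\rceil$ we have $\log R_i\ge(\log R_0)^{1/2}$, so $\mathcal H(R_i)$ is large. Hence $j\le j_0$, and $R=R_j^{1/\gamma}$ satisfies \eqref{eq:Q}.

For such $R$ put $r=\lceil\sqrt R\rceil$. We use the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} in the following form. The discrepancy of a finite sequence in $\T^n$, with respect to boxes, is at most a constant times $1/M$ plus the sum of the absolute values of its normalized exponential sums with frequencies $0<\|q\|_\infty\le M$. Apply this to the points $x+\alpha t$, with $t$ in an integer cube of side $r$, and $M=\lceil Q^{1/2}\rceil-1$. By \eqref{eq:Q} each exponential sum is $O(R^{-1/4})$. So the discrepancy is $O(Q^{-1/2})$.

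\emph{Step 2: the section.} Put $\delta=1/(6Bn(d+2))$ and $S_0=[0,1/2]^n$. Choose $x_0$ whose orbit $x_0+\alpha\Z^d$ misses $\partial S_0$. We define $S_i$ inductively, by removing finitely many open cubes, called holes, from $S_{i-1}$.

At stage $i$, choose $R$ satisfying \eqref{eq:Q}, very large in terms of $i$ and the earlier stages. Choose a closed cube $B_i$ of side $Q^{-\delta}$ in the interior of $S_0$, within distance $2^{-i}$ of the corner $0$. We require that it miss the earlier cubes $B_j$ and their holes, and also the finitely many points protected at earlier stages.

Put $\theta=|B_i|=Q^{-\delta n}$ and $L=i$. Take the least admissible $P$ in Lemma \ref{lem:pattern}, with its set $E$. Then $P=O_i((\log R)^{1/2})$, so $P^P\le R^{1/3}$.

We now \emph{protect} the points $x_0+\alpha t$ with $\|t\|_\infty\le R$. Remove a hole around each of them which lies in $B_i$ and satisfies $\lfloor t/r\rfloor\in E$. This rule is consistent, because the point determines $t_1$ and $t_2$. We take the holes to have side at most $R^{-2d}$, to contain no other protected point, to have disjoint closures in the interior of $S_0$, and to have boundaries missing the orbit of $x_0$.

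The set $S_{i-1}$ is a union of $O_i(1)$ disjoint boxes, where the constant depends on the earlier stages. So Step 1 gives \eqref{eq:pattern} for the section $S_i$, with $\lambda=|S_{i-1}|$ and with error $O_i(Q^{-1/2})\le\theta/10$. Later stages do not affect the protected points.

Let $S=\bigcap S_i$. This set is compact with nonempty interior, and its boundary misses the orbit of $x_0$. By Lemma \ref{lem:pattern} and $(*)$, no $Y(\alpha,x)$ is BL to a lattice.

\emph{Step 3: the boundary.} We claim that, for $0<s<1$, the boundaries of the holes of stage $i$ can be covered by $O(s^{\delta-n})$ balls of radius $s$, uniformly in $i$. There are three ranges.

If $s\ge1/Q$, we cover a neighborhood of $B_i$. This takes $O(1+(Q^{-\delta}/s)^n)=O(s^{-n(1-\delta)})$ balls.

If $R^{-2d}\le s<1/Q$, let $q$ realize $\mathcal H(R^\gamma)=Q$. For $\|t\|_\infty\le R$, the number $q\cdot\alpha t$ is within $O(R^{-2d})$ of an integer. So the holes lie within $O(s)$ of the hyperplanes $q\cdot(z-x_0)\in\Z$. Only $O(Q^{1-\delta})$ of these hyperplanes are involved, so $O(Q^{1-\delta}s^{1-n})=O(s^{\delta-n})$ balls suffice.

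If $s<R^{-2d}$, there are $O(R^d)=O(s^{-1/2})$ holes, and the boundary of each needs $O(s^{1-n})$ balls.

This proves the claim. All stages with $2^{-i}\le s$ together need $O(1)$ balls, and there are $O(\log(1/s))$ other stages. Hence $\dim_M\partial S\le n-\delta$. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}
We perturb rational subspaces and use Baire's theorem, as in \cite[\S9]{HKW}. Let $S_0\subset(0,1)^n$ be a smooth convex body whose boundary contains a flat $(n-1)$-disc. In the interior of this disc choose disjoint closed discs $D_i$ converging to a point. At stage $i$ we replace $D_i$ by the graph over it of a smooth function, compactly supported in its interior, whose $C^i$-norm is as small as we please. If these norms decrease fast enough, the limit $S$ is a smooth closed ball, and all the sets $S_i$ contain a fixed ball $B_0$ in their interior.

Consider the rational matrices $\alpha$ for which the finite group $\alpha\Z^d\subset\T^n$ meets every translate of $B_0$. They are dense, since they include all rational matrices close enough to any given totally irrational one. List them as $\alpha_1,\alpha_2,\dots$, with each occurring infinitely often.

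At stage $i$, let $\Gamma=\alpha_i\Z^d\subset\T^n$, $r=\#\Gamma$ and $\theta=1/r$. We work in a ball $U$ about the center of $D_i$, so small that no two of its points differ by a nonzero element of $\Gamma$. Since $\partial S_{i-1}$ is null, there are points $x_i$ arbitrarily close to the center such that $x_i+\Gamma$ misses $\partial S_{i-1}$. Choose one, and push the boundary slightly inside $U$ so that it contains a flat disc $D$ centered at $x_i$.

The other points of $x_i+\Gamma$ lie outside $U$ and off the boundary. Let $\lambda r-1$ be the number of them in the section. At least one lies in $B_0$, so $\lambda\ge2\theta$. Take $P$ and $E$ from Lemma \ref{lem:pattern} with $L=i$, and let $\Omega$ be the finite set of integer points involved in \eqref{eq:pattern}.

Since $n\ge2$, there is a nonzero vector $w$ parallel to $D$. Choose $\vartheta\in\R^d$ with rationally independent coordinates, and define $\alpha_i't=\alpha_it+(\vartheta\cdot t)w$. Take $w$ so short that $\|\alpha_i'-\alpha_i\|<1/i$ and the following hold for $t\in\Omega$.
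\begin{itemize}
\item If $\alpha_it\ne0$ in $\T^n$, then $x_i+\alpha_i't$ is outside $U$ and off the boundary, and it lies in the section exactly when $x_i+\alpha_it$ does.
\item The points $x_i+\alpha_i't$ with $\alpha_it=0$ in $\T^n$ are distinct points of the interior of $D$.
\end{itemize}
Near each point of the second kind, add a tiny bump to the boundary, so that the point becomes exterior if $\lfloor t/r\rfloor\in E$ and interior otherwise. The heights of the bumps are arbitrary, so the $C^i$-norm stays as small as we please. This defines $S_i$.

The kernel of $t\mapsto\alpha_it\in\T^n$ has index $r$ in $\Z^d$, so it contains $r\Z^d$. Each of its cosets therefore meets each cube $r(m+[0,1)^d)$ in exactly $r^{d-1}$ points. Hence $Y(\alpha_i',x_i)$ satisfies \eqref{eq:pattern} with no error. The points $x_i+\alpha_i't$, $t\in\Omega$, are off $\partial S_i$, and we carry out all later stages outside a fixed neighborhood of them.

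By $(*)$ and Lemma \ref{lem:pattern}, there is an open neighborhood $\mathcal U_i$ of $\alpha_i'$ such that, for the section $S$, no $Y(\alpha,x)$ with $\alpha\in\mathcal U_i$ totally irrational admits an $i$-bi-Lipschitz bijection to $\Z^d$. The totally irrational matrices in $\bigcap_j\bigcup_{i\ge j}\mathcal U_i$ form a dense $G_\delta$ set. Graphs form a dense open subset of the Grassmannian, so the theorem follows. \qed

\end{document}
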